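\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\sti}{\mathsf{i}}
\newcommand{\stb}{\mathsf{b}}
\newcommand{\ste}{\mathsf{e}}
\newcommand{\sto}{\mathsf{o}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lr}{\leftrightarrow}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
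\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Effective Rationality of Equivariant Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and R\"omer proved that an invariant filtration of graded ideals in polynomial rings with $c$ rows of variables has a rational equivariant Hilbert series. We bound the degree of this rational function in terms of the generators, for arbitrary graded ideals over any field, and we determine how fast such a bound must grow. If width and degree of the generators are at most $N$, then the optimal bound lies between the functions $F_{\omega^{\lfloor (c-7)/2\rfloor}}(N)$ and $F_{\omega^{c+3}}(N)$ of the fast-growing hierarchy, for $c\ge7$ and large $N$. Thus there is a multiply recursive bound for each $c$, and every multiply recursive function is exceeded for some $c$. In contrast, the Krull dimension is linear beyond a threshold given by binomial coefficients.
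\end{abstract}

\maketitle

\section{Introduction}

Let $K[X_n]$ be the polynomial ring over a field $K$ in the entries of a $c\times n$ matrix. Consider a sequence $\Ic=(I_n)$ of graded ideals $I_n\subset K[X_n]$ that is invariant under permutations of the columns or, more generally, under the monoid $\Inc^i$ of strictly increasing maps fixing $1,\dots,i$. The main theorem of Nagel and R\"omer \cite[Proposition 7.2 and Theorem 7.8]{NR} says that
\begin{equation}\label{eq:NR}
H_{\Ic}(s,t)=\sum_{n\ge0}H_{K[X_n]/I_n}(t)\,s^n
=\frac{g(s,t)}{(1-t)^a\prod_{j=1}^b[(1-t)^{c_j}-s f_j(t)]}
\end{equation}
with polynomials $g$ and $f_j$. If this fraction is in lowest terms, we call
\[
\ord(\Ic)=\max\{b,\ 1+\deg_s g\}
\]
the \emph{order} of $\Ic$. It is the length of the shortest linear recurrence for the Hilbert series of the rings $K[X_n]/I_n$. A bound $\rho$ for the order guarantees that the first $2\rho$ of these series determine all others. We ask for such a bound in terms of the generators of $\Ic$.

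For monomial ideals, $b$ is bounded in \cite[Theorem 6.2]{NR}, and for the orbit of one monomial the series is computed in \cite{GN}. Krone, Leykin and Snowden \cite{KLS} reproved rationality using formal languages, and Nagel \cite{N} extended \eqref{eq:NR} to OI-modules. For arbitrary ideals these arguments begin with an equivariant Gr\"obner basis, whose size they do not control. Such bases can be computed \cite{GLo,MN}. However, the algorithms terminate because of Higman's lemma, and the general estimates for that lemma are not even multiply recursive (see \cite{Sch}).

Let $\Omega_c(N)$ be the supremum of the orders, over all fields, of the filtrations with $i\le N$ that are generated by forms of degree at most $N$ in at most $N$ columns. Our main result locates this function in the fast-growing hierarchy, where $F_\omega$ is a version of Ackermann's function. For large $N$ we prove
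\[
F_{\omega^{\lfloor (c-7)/2\rfloor}}(N)\ \le\ \Omega_c(N)\ \le\ F_{\omega^{c+3}}(N),
\]
the upper bound for all $c$ and the lower bound for $c\ge7$ (see Theorems \ref{thm:upper} and \ref{thm:lower}). Hence the multiply recursive functions are exactly the right class of bounds for the rationality theorem. We do not determine the exact exponent of $\omega$: our two estimates for it differ by a factor of about two.

Nagel and R\"omer deduce from \eqref{eq:NR} that $\dim K[X_n]/I_n$ is eventually linear \cite[Theorem 7.10]{NR}, and the slope is described in \cite{LNNR}. This part of the theory turns out to be far tamer. For an $\Inc$-invariant filtration generated in $r$ columns and degree $d$, we show that linearity holds for all $n>c\sum_{l=1}^{r-1}\binom{cl+d}{d}$ (see Theorem \ref{thm:dim}).

The proof of the upper bound uses neither equivariant Gr\"obner bases nor Higman's lemma. We homogenize each column and work with a variant of the OI-modules of \cite{NR2} in which the columns are divided into blocks. Each module is compared with a simpler one, and the induction is governed by the Hilbert polynomial of a single column. It bounds free resolutions along with the order. The constructions are related to the derivative of an FI-module \cite{CE}, to concatenation of representations of the increasing monoid \cite{GS}, and to the use of Grassmannians for the rank stratification in \cite{SS}. Resolutions of OI-modules with constant coefficients were bounded by Gan and Li \cite{GL}.

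For the lower bound we follow Mayr and Meyer \cite{MM} in encoding reversible computations by binomials. The connection between invariant ideals and reversible Petri nets with data appears in \cite{GLa}. Addressing many copies of a net by counters is an idea from the lower bounds for non-reversible nets in \cite{LNORW,LT}.

Section \ref{sec:prelim} collects the classical results we need. Section \ref{sec:mod} introduces modules with blocks and the ordinal used in the induction. The three comparisons are constructed in Sections \ref{sec:dec} and \ref{sec:hilb}, and the induction is carried out in Section \ref{sec:bounds}. The results on ideals follow in Section \ref{sec:cons}. The appendix contains the examples for the lower bound.

\section{Preliminaries}\label{sec:prelim}

Fix $c\ge1$ and put $X_n=\{x_{k,j}\mid k\in[c],\ j\in[n]\}$, where $[n]=\{1,\dots,n\}$. The monoid $\Inc^i$ acts on the second index. Let $\Inc^i_{m,n}$ consist of its elements with $\pi(m)\le n$. An \emph{$\Inc^i$-invariant filtration} is a sequence of ideals $I_n\subset K[X_n]$ with $\Inc^i_{m,n}(I_m)\subset I_n$ for $m\le n$. Its \emph{stability index} is the least $r$ such that $\Inc^i_{r,n}(I_r)$ generates $I_n$ for all $n\ge r$ (see \cite[Section 5]{NR}). A filtration of graded ideals has \emph{size at most $N$} if $i,r\le N$ and $I_r$ is generated in degrees at most $N$.

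A monic polynomial $f=\sum f_lT^l$ of degree $\rho$ \emph{annihilates} a sequence $(h_n)$ if $\sum_l f_lh_{n+l}=0$ for all $n\ge0$. Equivalently, $s^\rho f(1/s)\sum h_ns^n$ is a polynomial of degree less than $\rho$. So $\ord(\Ic)$ is the least degree of a monic polynomial over $\Q(t)$ that annihilates $(H_{K[X_n]/I_n}(t))$.

For ordinals $\alpha<\omega^\omega$, define functions on the positive integers by
\[
F_0(x)=2x,\qquad F_{\alpha+1}(x)=F_\alpha^{x}(x),\qquad
F_{\alpha+\omega^{k+1}}(x)=F_{\alpha+\omega^kx}(x).
\]
Here the exponent $x$ denotes iteration, and in the last formula $\alpha$ is a multiple of $\omega^{k+1}$. Induction on $\alpha$ shows that $F_\alpha$ is increasing and that
\begin{equation}\label{eq:mono}
F_\beta(x)\le F_\alpha(x)\quad\text{if $\beta\le\alpha$ and all coefficients of $\beta$ are less than $x$,}
\end{equation}
where the coefficients are those of the Cantor normal form. Each $F_\alpha$ is multiply recursive, and each multiply recursive function is eventually bounded by some $F_\alpha$. Each primitive recursive function is eventually bounded by some $F_\alpha$ with $\alpha$ finite (see \cite{Sch}).

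We call a quantity \emph{elementary in $N$} if it is bounded by a tower of exponentials in $N$ whose height depends only on $c$.

\begin{rem}\label{rem:classical}
Consider graded modules over a polynomial ring in at most $N$ variables, with at most $N$ generators, and with generators and relations in degrees of absolute value at most $N$. Their regularity is elementary in $N$, independently of the field, and so are the presentations of kernels and of $\Hom$ and $\operatorname{Ext}$ modules \cite{He,CFN}. Hence, if $\Fc$ is the sheaf associated with such a module, then $\Fc(e)$ has no higher cohomology once $e$ exceeds an elementary bound. Moreover, $\dim H^q(\Fc(e))$ is elementary in $N+|e|$, and $\bigoplus_{e\ge0}H^0(\Fc(e))$ has a presentation of elementary size. A surjection of such sheaves becomes surjective on sections after an elementary twist.
\end{rem}

Let $S=K[y_0,\dots,y_c]$ be standard graded. We also use a second grading, called \emph{weight}, in which $y_0$ has weight $0$ and the other variables have weight $1$. A \emph{level} is a pair $\ell=(D,j)$ with $D\ge1$ and $0\le j\le\dim S_{\le D}$. Write $j=\sum_{p=u}^D\binom{k_p}{p}$ with $k_D>\dots>k_u\ge u\ge1$, and set
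\[
j^{\la D\ra}=\sum_{p=u}^D\binom{k_p+1}{p+1},\qquad
o(D,j)=\omega^{k_D-D}+\dots+\omega^{k_u-u}.
\]
Both are strictly increasing in $j$, and $o(D,j)\le\omega^{c+1}$. Define $j_D=j$ and $j_{a+1}=j_a^{\la a\ra}$. Then $o(a,j_a)=o(D,j)$, and therefore
\begin{equation}\label{eq:drop}
o(a,j_a-1)<o(D,j)\quad\text{if $a\ge D$ and $j>0$.}
\end{equation}

\begin{rem}\label{rem:MG}
Let $B$ be a noetherian $K$-algebra, and let $A$ be the quotient of $B\otimes S$ by a graded ideal generated in degrees at most $D$. Applied to $A[z]$, the theorems of Macaulay \cite[Theorem 4.2.10]{BH} and Gotzmann \cite{Go} say the following.

(i) If $B$ is a field, then $\dim A_{\le a+1}\le(\dim A_{\le a})^{\la a\ra}$ for $a\ge1$.

(ii) If $A_{\le a}$ is projective of rank $j_a$ for $a=D,D+1$, then this is true for all $a\ge D$.
\end{rem}

\section{Modules with Blocks}\label{sec:mod}

A \emph{word} is a finite sequence $v=(v_1,\dots,v_n)$ of non-negative integers. Its positions are called \emph{columns}. Put $S_v=S_{v_1}\otimes\dots\otimes S_{v_n}$. The words are the objects of a $K$-linear category $\Ac$. If $w$ has length $m$, a basis of $\Hom(w,v)$ consists of the \emph{basic morphisms} $(\pi,f)$. Here $\pi\colon[m]\to[n]$ is strictly increasing and $f$ is a monomial in $S_{v-\pi w}$, where $\pi w$ has entry $w_p$ in column $\pi(p)$ and zeros elsewhere. Composition is given by $(\pi',f')(\pi,f)=(\pi'\pi,f'\pi'(f))$. Columns outside the image of $\pi$ are called \emph{new}. Concatenation of morphisms is denoted by $\otimes$. Set $P_w=\Hom(w,-)$ and $P=P_\emptyset$, so that $P(v)=S_v$.

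Let $R$ be a tensor product of $l\ge0$ standard graded $K$-algebras, each with an additional weight grading. A \emph{module with $m$ blocks over $R$} is a multilinear functor $G$ from $\Ac^m$ to finitely generated $\N_0^l$-graded $R$-modules, equipped with a compatible weight grading. We identify $G$ with the direct sum of its values. A \emph{free module} is a finite direct sum of shifts of modules $R\otimes P_{w^1}\boxtimes\dots\boxtimes P_{w^m}$. It is projective.

The \emph{size} of a word is the maximum of its length and its entries. The size of a homogeneous element of $G$ is the maximum of the sizes of its words and the entries of its $R$-degree. A free module has size at most $N$ if it has at most $N$ generators, all of size at most $N$, if $l,m\le N$, and if $R$ has at most $N$ variables and relations of degree at most $N$. We say that $G$ is \emph{$p$-presented in size $N$} if there is an exact sequence $L_p\to\dots\to L_0\to G\to0$ with free modules of size at most $N$. For $p=1$ we simply say that $G$ has size at most $N$.

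The Grothendieck group of graded $R$-modules is a $\Z[t^{\pm1}]$-module, with $t$ shifting the weight. Write $a^n$ for the word $(a,\dots,a)$ of length $n$. We say $\ord G\le\rho$ if, for each sufficiently large $a$, there is a monic polynomial of degree $\rho$ over $\Z[t^{\pm1}]$ that annihilates the classes $[G(a^{n_1},\dots,a^{n_m})]$ as a sequence in each one of the indices, for all values of the other indices. Modules without blocks have order $0$.

\begin{lem}\label{lem:three}
Let $0\to G'\to G\to G''\to0$ be exact. The order of each term is at most the sum of the orders of the other two. If two terms are $(p+1)$-presented in size $N$, the third is $p$-presented in size $3N$. For the conclusion about $G'$ it suffices that $G$ is $p$-presented and $G''$ is $(p+1)$-presented in size $N$.
\end{lem}

\begin{proof}
For the first claim, multiply the annihilating polynomials. The others follow from the horseshoe lemma and mapping cones. In the case of $G'$ the cone ends with a split surjection $L_0\oplus L''_1\to L''_0$, which is removed by adding $L_0''$ to the preceding term.
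\end{proof}

All constructions below concern one block, which we take to be the first. The other blocks are suppressed in the notation. To \emph{apply} a morphism $\phi$ means to act by some $1_u\otimes\phi\otimes1_{u'}$. If $\phi\in P$, we speak of \emph{inserting} $\phi$, and $\phi\otimes g$ denotes the result of inserting $\phi$ at the left end of $g$. For a set $\mathfrak a$ of morphisms, we say that $\mathfrak a^{[k]}$ \emph{kills} $G$ if all morphisms
\[
1_{u^0}\otimes\phi_1\otimes1_{u^1}\otimes\dots\otimes\phi_k\otimes1_{u^k}
\qquad(\phi_1,\dots,\phi_k\in\mathfrak a)
\]
act as zero. We write $\mathfrak a$ for $\mathfrak a^{[1]}$.

Embed $\bigwedge^jW$ into $W^{\otimes j}$ by antisymmetrization. For a level $\ell=(D,j)$, let $\df=\df_\ell$ be the submodule of $P$ generated by the homogeneous components of $\bigwedge^{j+1}S_{\le D}$. It is stable under permutations of columns, and $\df(\emptyset)=0$. For a word $(a)$ of length one put
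\begin{equation}\label{eq:c}
\cf_a=\ker\bigl(P_{(a)}\to\Hom_K(S_a,P/\df)\bigr)
=\{\gamma\mid\gamma\circ f\in\df\text{ for all }f\in S_a\},
\end{equation}
and let $\cf=\cf_\ell$ be the union of the modules $\cf_a$.

\begin{rem}\label{rem:factor}
Let $\psi$ be a basic morphism. Inserting $\phi\in P$ after $\psi$ gives a morphism that factors through an insertion of $\phi$ in the source of $\psi$. Applying $\gamma\in\cf$ to a new column of $\psi$ gives one that factors through an insertion of an element of $\df$. Applying $\gamma$ to any other column gives one that factors through an application of an element of $\cf$ to the corresponding column of the source. Finally, $\df$ and $\cf$ are closed under composition on the left. Hence the results of inserting $\df$, or of applying $\cf$, span submodules $\df G$ and $\cf G$.
\end{rem}

\begin{defn}
A block of $G$ has \emph{type} $(\ell,\sigma,k)$ in the following cases:
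\[
\begin{array}{lll}
\sigma=3,& k\ge2: & \text{$\df_\ell^{[k]}$ kills $G$;}\\
\sigma=2,& k=1: & \text{$\df_\ell$ kills $G$;}\\
\sigma=1,& k\ge2: & \text{$\df_\ell$ and $\cf_\ell^{[k]}$ kill $G$;}\\
\sigma=0,& k=1: & \text{$\df_\ell$ and $\cf_\ell$ kill $G$.}
\end{array}
\]
The \emph{height} of this type is the ordinal $4\cdot o(\ell)+\sigma$. A \emph{typed module} is a finitely presented module together with a type for each block. A bound on its size is required to bound all the numbers $D,j,k$ as well. Its \emph{rank} is $\omega\xi+\sum k$, where $\xi$ is the largest height and the sum is over the blocks of height $\xi$. If there are no blocks, the rank is $0$.
\end{defn}

The rank drops if we lower the number $k$ of a block of maximal height. It also drops if we replace such a block by any number of blocks of smaller height. It does not depend on $R$.

\section{Decompositions}\label{sec:dec}

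In this section we fix a level and split a block into $k\ge2$ simpler blocks. First we cut between columns.

\begin{prop}\label{prop:cut}
Let $G$ be a module of size at most $N$ that is killed by $\df^{[k]}$, where $D,k\le N$. There are a module $Y$, in which the first block is replaced by $k$ blocks killed by $\df$, an exact functor $C$, and a map $\eta\colon G\to C(Y)$ with the following properties.
\begin{itemize}
\item[(a)] The size of $Y$ is elementary in $N$.
\item[(b)] $C$ takes free modules to free modules, with an elementary increase in size, and $\ord C(Y)\le k\ord Y$.
\item[(c)] The kernel and the cokernel of $\eta$ are killed by $\df^{[k-1]}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y(v^1,\dots,v^k)$ be the quotient of $G(v^1\cdots v^k)$ by the results of inserting $\df$ within one of the words $v^p$. Before taking the quotient, this construction is exact and sends $P_w$ to the sum of the modules $P_{w^1}\boxtimes\dots\boxtimes P_{w^k}$ over the factorizations $w=w^1\cdots w^k$. By Remark \ref{rem:factor}, it is enough to insert generators of $\df$ into generators. This gives (a).

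Put
\[
C(Y)(v)=\bigoplus_{v=v^1\cdots v^k}Y(v^1,\dots,v^k).
\]
Given a basic morphism $\psi$, each factorization of its target induces a factorization of its source and a decomposition $\psi=\psi_1\otimes\dots\otimes\psi_k$. The component of $\psi z$ at the former factorization is defined by letting $(\psi_1,\dots,\psi_k)$ act on the component of $z$ at the latter. Then $C$ is exact, and the diagonal map $\eta$ is a homomorphism.

For $k=2$ there is an exact sequence
\[
0\to P_{ww'}\to C(P_w\boxtimes P_{w'})\to P_{w(0)w'}\to0.
\]
Indeed, a basic morphism from $ww'$ with $g$ new columns between $w$ and $w'$ contributes $1$, $g+1$, and $g$ basis elements to the three terms. The first map is the diagonal. The second assigns to each of the $g$ columns the difference of the coefficients at the two adjacent cuts. It commutes with every basic morphism, because the two cuts adjacent to a new column induce the same cut of the source. So the middle term is free, and iteration treats all $k$.

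Suppose that $f$, of degree $\rho$, annihilates the classes of $Y$. Their generating series in $s_1,\dots,s_k$, multiplied by $\prod_p s_p^\rho f(1/s_p)$, has degree less than $\rho$ in each variable. Setting all $s_p=s$ shows that $f^k$ annihilates the classes of $C(Y)$. This proves (b).

For (c), let $\theta$ insert elements of $\df$ at the $k-1$ cuts of a factorization $v=v^1\cdots v^k$. If $\eta(g)=0$, then $g$ is a sum of results of inserting $\df$ within the words $v^p$. Hence $\theta g=0$, since $\df^{[k]}$ kills $G$. Next let $z\in C(Y)(v)$. A component of $\theta z$ vanishes unless each of the $k-1$ inserted words has a cut in its interior. In that case the induced factorization of $v$ is $v^1\cdots v^k$. Thus $\theta z$ depends only on the component of $z$ in $Y(v^1,\dots,v^k)$. If $g\in G(v)$ lifts this component, then $\theta z=\eta(\theta g)$.
\end{proof}

Next we cut at columns and move the variables of these columns into the coefficient ring.

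\begin{prop}\label{prop:mark}
Let $G$ be a module of size at most $N$ that is killed by $\df$ and $\cf^{[k]}$, where $D,k\le N$. Suppose that $\cf_0,\dots,\cf_N$ are $0$-presented in size $N'\ge N$. There are a module $Y$ over $R\otimes S^{\otimes(k-1)}$, in which the first block is replaced by $k$ blocks killed by $\df$ and $\cf$, an exact functor $M$, and a map $\eta\colon G\to M(Y)$ with the following properties.
\begin{itemize}
\item[(a)] The size of $Y$ is elementary in $N'$.
\item[(b)] $M$ takes free modules to free modules, with an elementary increase in size, and $\ord M(Y)\le k\ord Y$.
\item[(c)] The kernel and the cokernel of $\eta$ are killed by $\df$ and $\cf^{[k-1]}$.
\end{itemize}
\end{prop}

\begin{proof}
A \emph{marking} of $v$ is a choice of $k-1$ columns, that is, a factorization $v=v^1(a_1)v^2\cdots(a_{k-1})v^k$. Define the component of $Y(v^1,\dots,v^k)$ of degree $(a_1,\dots,a_{k-1})$ as a quotient of $G(v)$ in two steps. First divide by the images of the basic morphisms for which a marked column is new. Then divide by the results of applying $\cf$ within one of the words $v^p$. The first step is right exact and sends $P_w$ to a free module with one generator for each marking of $w$. By Remark \ref{rem:factor}, in the second step it is enough to apply generators of $\cf_0,\dots,\cf_N$ to generators. This gives (a).

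Let $M(Y)(v)$ be the direct sum of these components over all markings of $v$. A basic morphism $(\pi,f)$ moves the marks by $\pi$. The functor $M$ is exact, and it sends the free module with one generator at $(w^1,\dots,w^k)$ in degree $(a_1,\dots,a_{k-1})$ to $P_{w^1(a_1)\cdots w^k}$. The order is estimated as before. The generating series gets an extra factor $s^{k-1}$, which is harmless as $k(\rho-1)+k-1<k\rho$. This proves (b). By the first step in the definition of $Y$, the diagonal map $\eta$ is a homomorphism.

Both $G$ and $M(Y)$ are killed by $\df$. Let $\theta$ apply elements of $\cf$ to the $k-1$ columns of a marking of $v$. If $g\in G(v)$ has class zero for this marking, then $\theta g=0$. For the elements removed in the first step this follows from Remark \ref{rem:factor}, and for those removed in the second step it holds because $\cf^{[k]}$ kills $G$. Furthermore, $\theta$ kills the summands of $M(Y)(v)$ for all other markings, since there it applies an element of $\cf$ within a block. As in the previous proof, it follows that $\theta M(Y)(v)$ lies in the image of $\eta$.
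\end{proof}

\section{Modules and Hilbert Schemes}\label{sec:hilb}

It remains to treat a block that is killed by $\df$ and $\cf$. Fix the level $(D,j)$ and put
\[
\Lambda_a=\textstyle\bigwedge^{j_a}S_{\le a}\subset P\qquad(a\ge D).
\]
Let $\Gr$ be the Grassmannian of $j$-dimensional quotients of $S_{\le D}$, with tautological subbundle $\mathcal U\subset S_{\le D}\otimes\Oc$. Thus $H^0(\Gr,\Oc(1))=\Lambda_D$. Let $\Bc$ be the quotient of $S\otimes\Oc$ by the ideal generated by the homogeneous components of the local sections of $\mathcal U$.

By Remark \ref{rem:MG}(i), the sheaf $\Bc_{\le a}$ is locally generated by $j_a$ elements. For $a>D$, let $Z_a\subset\Gr$ be the subscheme defined by the entries of the corresponding presentation matrices. It is the largest subscheme on which $\Bc_{\le a}$ is locally free of rank $j_a$, and its ideal annihilates $\bigwedge^{j_a}\Bc_{\le a}$. On $Z_a$ the direct summands $\Bc_{\le a'}$, $D\le a'\le a$, are locally free. Their ranks are $j_{a'}$, because Macaulay's bound is strictly increasing. So $Z_a\subset Z_{D+1}$, and Remark \ref{rem:MG}(ii) gives equality.

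We write $Z$ for this scheme and $R_Z$ for its homogeneous coordinate ring. Put $\Qc=\Bc|_Z$ and $\Qc_v=\Qc_{v_1}\otimes\dots\otimes\Qc_{v_n}$, and define $\Bc_v$ in the same way. The $\Qc_v$ are vector bundles, and $\det\Qc_{\le D}=\Oc_Z(1)$. All of this is equivariant for the torus that defines the weight. The assignment $v\mapsto\Qc_v$ is a functor on $\Ac$. It is killed by $\df$, and also by $\cf$ because $S_a$ generates $\Qc_a$. The sheaves used below have presentations of elementary size, so Remark \ref{rem:classical} applies to them.

\begin{lem}\label{lem:local}
Let $a>D$, and let $v$ be a word. There is an integer $e$, elementary in $a$ and the size of $v$, with the following properties.
\begin{itemize}
\item[(a)] If an element $g$ of a module satisfies $\Lambda_D^{\otimes e'}\otimes g=0$, then $\Lambda_a^{\otimes ee'}\otimes g=0$.
\item[(b)] If $f\in S_v$ maps to zero in $H^0(Z,\Qc_v)$, then $\Lambda_a^{\otimes e}\otimes f\subset\df$.
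\item[(c)] $\Lambda_a^{\otimes e}\otimes H^0(Z,\Qc_v)$ lies in the image of $P$.
\end{itemize}
\end{lem}

\begin{proof}
We first show, for an elementary $e$, that
\begin{equation}\label{eq:grass}
\Lambda_D^{\otimes e}\otimes f\subset\df\quad\text{if $f\in S_v$ maps to zero in $H^0(\Gr,\Bc_v)$.}
\end{equation}
By Laplace expansion, $\bigwedge^{j+1}S_{\le D}$ is a subspace of $\Lambda_D\otimes S_{\le D}$, and by Cramer's rule it generates $\mathcal U(1)$. Let $\mathcal K$ be the kernel of $S_v\otimes\Oc\to\Bc_v$. Then $\mathcal K(1)$ is generated by the space $V$ of those of its sections that lie in $\df\cap(\Lambda_D\otimes S_v)$. For an elementary $e$, the map $\Lambda_D^{\otimes(e-1)}\otimes V\to H^0(\mathcal K(e))$ is onto. So, modulo $\df$, each element of $\Lambda_D^{\otimes e}\otimes f$ lies in $V'\otimes S_v$, where $V'$ is the kernel of $\Lambda_D^{\otimes e}\to H^0(\Oc(e))$. An element of $V'$ is a multilinear form in the columns of a generic matrix that vanishes on all matrices of rank at most $j$ over $\overline K$. The ideal of $(j+1)$-minors is prime \cite{HE}, and taking its multilinear part gives $V'\subset\df$. This proves \eqref{eq:grass}.

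(a) Let $0\le p<j$. On the Grassmannian for the level $(D,p)$, the sheaf $\Bc_{\le a}$ is locally generated by fewer than $j_a$ elements, so $\Lambda_a$ maps to zero there. Now \eqref{eq:grass} for that level gives $(\bigwedge^pS_{\le D})^{\otimes e}\otimes\Lambda_a\subset\df_{(D,p)}$. Thus $\Lambda_a^{\otimes n}\subset\df_{(D,p-1)}$ implies $\Lambda_a^{\otimes(en+1)}\subset\df_{(D,p)}$. Starting from $\df_{(D,-1)}=P$, we find an elementary tensor power of $\Lambda_a$ inside the submodule generated by $\Lambda_D$. The claim follows, as $\{\lambda\mid\lambda\otimes g=0\}$ is a submodule of $P$.

(b) The image of $f$ in $\Bc_v$ lies in the product of $\Bc_v$ and the ideal of $Z$. This ideal annihilates the image of $\Lambda_a$. So \eqref{eq:grass} applies to the components of $\Lambda_a\otimes f$, and we conclude by (a).

(c) We have $\Lambda_D^{\otimes e}\otimes H^0(\Qc_v)\subset H^0(\Qc_v(e))$, and for an elementary $e$ the latter is the image of $\Lambda_D^{\otimes e}\otimes S_v$. Again use (a).
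\end{proof}

Write $\phi\equiv\phi'$ if $\phi-\phi'$ lies in the smallest ideal of $\Ac$ that contains $\df$ and $\cf$ and is closed under concatenation with arbitrary morphisms. Such morphisms act in the same way on the bundles $\Qc_v$ and on every module killed by $\df$ and $\cf$. The next lemma moves old columns past new ones.

\begin{lem}\label{lem:move}
Let $a>D$, and let $w$ be a word of size at most $a$. There is an $e$, elementary in $a$, such that for each $\lambda\in\Lambda_a^{\otimes e}$ there are finitely many $\mu_p\in P_w$ and $u_p\in S_w$ with
\[
\lambda\otimes f\otimes1_w\equiv\sum_p\mu_p\otimes f\otimes u_p,\qquad
1_w\otimes f\otimes\lambda\equiv\sum_pu_p\otimes f\otimes\mu_p
\]
for all $f\in P$.
\end{lem}

\begin{proof}
Since $\Qc_{\le a}$ has rank $j_a$, Lemma \ref{lem:local}(b) gives an elementary $e_0$ with $\Lambda_a^{\otimes e_0}\otimes\bigwedge^{j_a+1}S_{\le a}\subset\df$. First let $w=(a')$ have length one, and take $e=e_0+1$. We may assume $\lambda=\lambda_0\otimes(u_1\wedge\dots\wedge u_{j_a})$ with monomials $u_p$. Expanding the determinant gives $\mu_p\in P_w$ such that $\mu_p\circ g$ is obtained from $\lambda$ by replacing $u_p$ with $g$, for all $g\in S_{a'}$. By Laplace expansion,
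\[
\lambda\otimes g-\sum_p(\mu_p\circ g)\otimes u_p
=\lambda_0\otimes(u_1\wedge\dots\wedge u_{j_a}\wedge g)\in\df .
\]
Taking the part whose last column has degree $a'$, we may keep only the terms with $u_p\in S_{a'}$. As $\df$ is stable under inserting $f$ and under permuting columns, both differences in the statement lie in $\cf_{a'}$.

For a word of length $m$, take $e=m(e_0+1)$ and move the columns one at a time, the $q$-th column into the $q$-th group of $e_0+1$ factors. Proceed from left to right for the first congruence and from right to left for the second. Then each move passes over new columns only.
\end{proof}

Fix $N\ge D$. A module killed by $\df$ and $\cf$ is called \emph{negligible} if, for every $a>N$, its elements $z$ of size at most $a$ satisfy $\Lambda_a^{\otimes e}\otimes z=0$ with $e$ elementary in $a$. The elementary bound will always depend only on $c$.

\begin{lem}\label{lem:negl}
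Consider a negligible module that is generated by elements of size at most $a$, where $a>N$. If $j=0$, it is zero. Otherwise its first block has type $((a,j_a-1),3,k)$ with $k$ elementary in $a$.
\end{lem}

\begin{proof}
If $j=0$, then $\Lambda_a=K$. Assume $j>0$. Let $z$ be a generator with word $v'v''$, and let $\lambda_0,\lambda$ lie in sufficiently large elementary tensor powers of $\Lambda_a$. Lemma \ref{lem:move} gives
\[
(1_{v'}\otimes\lambda_0\otimes\lambda\otimes1_{v''})z
=\sum_p(u_p\otimes1\otimes\mu_p\otimes1_{v''})(\lambda_0\otimes z)=0.
\]
Hence inserting $\Lambda_a^{\otimes e}$ at any place kills $z$, for an elementary $e$. Now let a basic morphism act on $z$, and then insert $k>(a+1)e$ elements of $\df_{(a,j_a-1)}$. At least $e$ of them lie in the same gap of the word of $z$, where the two ends count as gaps. So the composite factors through insertions of components of $\Lambda_a^{\otimes e}$ in this gap, and it kills $z$.
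\end{proof}

Let $G$ be a module of size at most $N$ that is killed by $\df$ and $\cf$. The $R_Z$-modules $\Gamma_w=\bigoplus_{e\ge0}H^0(Z,\Qc_w^\vee(e))$ are contravariant in $w$. Put
\[
Y=\Gamma\otimes_{\Ac}G .
\]
This is a module over $R\otimes R_Z$ in which the first block has disappeared. The construction is right exact and sends $P_w$ to $\Gamma_w$, so the size of $Y$ is elementary in $N$. Let $\Psi G$ be the sheafification of $Y$ on $Z$, and define modules with the same blocks as $G$ by
\[
E^q(G)(v)=H^q(Z,\Psi G\otimes\Qc_v).
\]
An element of $G(v)$ is a map $P_v\to G$, and it induces a map $\Qc_v^\vee\to\Psi G$. This defines a natural homomorphism $\eta\colon G\to E^0(G)$. The same definitions make sense for free modules.

\begin{prop}\label{prop:sheaf}
The kernel and the cokernel of $\eta$ are negligible, and so is $E^q(G)$ for $q>0$.
\end{prop}

\begin{proof}
All these modules are killed by $\df$ and $\cf$. Fix $a>N$, as well as words in the other blocks and an $R$-degree, all of size at most $a$. Then $G$ becomes a module with one block over $K$. It has a presentation $L_1\to L_0\to G\to0$ of size elementary in $a$, whose generators have words of size at most $N$. We say that something holds \emph{after padding} if it holds after inserting at the left end any element of $\Lambda_a^{\otimes e}$, where $e$ is elementary in $a$ and the size of the element in question. We need three observations.

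(1) Let $\Fc$ be a sheaf on $Z$ with a presentation of elementary size, and let $q>0$. A class in $H^q(\Fc\otimes\Qc_v)$ vanishes after padding. Indeed, inserting $\Lambda_D^{\otimes e}$ factors through $H^q(\Fc\otimes\Qc_v(e))=0$, and Lemma \ref{lem:local}(a) applies. This settles $E^q(G)$.

(2) If $w$ has size at most $a$, then $\theta\in E^0(P_w)(v)=\Hom(\Qc_w,\Qc_v)$ comes from $P_w$ after padding. Indeed, Lemma \ref{lem:move} gives $\lambda\otimes\lambda_0\otimes\theta=\sum_p\mu_p\otimes\lambda_0\otimes\theta(u_p)$, and $\lambda_0\otimes\theta(u_p)$ comes from $P$ by Lemma \ref{lem:local}(c).

(3) If $\phi\in P_w(v)$ and $\eta(\phi)=0$, then $\phi\equiv0$ after padding. Indeed, $\lambda\otimes\lambda_0\otimes\phi\equiv\sum_p\mu_p\otimes\lambda_0\otimes(\phi\circ u_p)$, and $\lambda_0\otimes(\phi\circ u_p)\in\df$ by Lemma \ref{lem:local}(b).

The two homology modules of $E^0(L_1)\to E^0(L_0)\to E^0(G)\to0$ embed into modules as in (1), where $q=1$ and $\Fc$ is the kernel or the image of $\Psi L_1\to\Psi L_0$. Hence an element of $E^0(G)$ lifts to $E^0(L_0)$ after padding, and by (2) it then comes from $L_0$ after further padding. This treats the cokernel.

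Let $g\in\ker\eta$, and lift it to $\tilde g\in L_0$. After padding, $\eta(\tilde g)$ comes from $E^0(L_1)$, and after further padding from $L_1$. Subtracting, we get a lift of the padded $g$ that is mapped to zero by $\eta$. By (3), one more padding kills $g$.
\end{proof}

\begin{prop}\label{prop:complex}
With the above notation, one has:
\begin{itemize}
\item[(a)] $\ord E^0(G)\le\ord Y+\sum_{q>0}\ord E^q(G)+\nu$, where $\nu$ is elementary in $D$.
\item[(b)] Let $Q$ be a cyclic $R_Z\otimes S$-module with sheafification $\Qc$. Suppose that $Y$ and $Q$ are $(p+\dim Z)$-presented in size $N'\ge N+p$. Then the modules $E^q(G)$ are the cohomology of a complex $L^\bullet$ of projective modules that vanishes above degree $\dim Z$ and whose terms in degrees at least $-p$ are free of size elementary in $N'$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The fibers of $\Qc$ are defined by ideals generated in degrees at most $D$. So there is an elementary $D'>D+c$ such that the Koszul complex $\bigwedge^\bullet S_1\otimes\Qc_{a-\bullet}$ is exact for $a>D'$. Therefore the classes $[\Qc_a]$ with $a>D'$ are $\Z[t^{\pm1}]$-linear combinations of the classes $[\Qc_{\le a'}]$ with $D\le a'\le D'$. These are pulled back from a product of Grassmannians. By the cell decomposition, the torus-equivariant Grothendieck ring of this product is a free $\Z[t^{\pm1}]$-module of elementary rank $\nu$ (see \cite[Section 5.5]{CG}). By the Cayley--Hamilton theorem, $[\Qc_a]$ satisfies a monic equation of degree $\nu$.

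The Euler characteristic $\sum_q(-1)^q[E^q(G)(a^n)]$ is bilinear in $[\Qc_a]^n$ and the classes of $Y$. So this equation annihilates it in the first block, and an annihilating polynomial of $Y$ does so in the other blocks. Their product, multiplied by the polynomials for the modules $E^q(G)$ with $q>0$, gives the claim.

(b) Sheafify the minimal free resolution of $Q$. This gives a resolution $\mathcal T_\bullet$ of $\Qc$ by sums of sheaves $\Oc(-e)\otimes S(-a)$, with $\mathcal T_0=\Oc\otimes S$. As a complex of $\Oc$-modules it is locally split, so $\mathcal T_\bullet^{\otimes n}$ resolves $\Qc^{\otimes n}$. Inserting factors from $\mathcal T_0$ makes these complexes a functor on $\Ac$. Its term of homological degree $q$ is a sum of functors $\Oc(-e)\otimes P_w$, where the at most $q$ columns of $w$ record the factors of positive homological degree.

Tensor this complex with a sheafified free resolution of $Y$. We obtain a resolution $\Lc_\bullet$ of $v\mapsto\Psi G\otimes\Qc_v$ by sums of functors $\Oc(-e)\otimes L$ with $L$ free. The \v Cech complex of such a summand is $\check C(\Oc(-e))\otimes L$. It is the direct sum of its cohomology and a contractible complex. Cancelling the contractible parts in the total complex (see \cite[Lemma 3.5]{EFS}) leaves a complex with terms $L^q=\bigoplus_nH^{q+n}(Z,\Lc_n)$. Remark \ref{rem:classical} bounds their size.
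\end{proof}

\section{Bounds for Modules}\label{sec:bounds}

We now combine the three comparisons. For an ordinal $\beta$, the product $2\cdot\beta$ is obtained by doubling the finite part of $\beta$.

\begin{thm}\label{thm:modules}
There is an integer $\kappa$, depending only on $c$, with the following property. Let $G$ be a typed module of rank $\beta$ and size at most $N$, and put $\alpha=\kappa+2\cdot\beta$. Assume that $N$ exceeds $\kappa$ and the coefficients of $\alpha+2$. Then $\ord G\le F_{\alpha+2}(N)$, and $G$ is $N$-presented in size $F_{\alpha+2}(N)$.
\end{thm}

\begin{proof}
We use induction on $\beta$. To \emph{resolve} a module means to bound its order and the size of an initial part of a free resolution. We keep a number that bounds all sizes and orders found so far, beginning with $N$. A \emph{step} replaces this number by its value either under an elementary function or under the bound of the theorem for a smaller rank. We claim that $G$ can be resolved in a number of steps that is elementary in $N$.

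Each use of Lemma \ref{lem:three} loses at most one term of a resolution, and Proposition \ref{prop:complex} loses $\dim Z$ terms. So it suffices to ask throughout for resolutions of one fixed length that is elementary in $N$. The coefficients of the rank of a typed module are elementary in its size. Hence the hypothesis of the theorem can be arranged by an elementary step before each use of induction.

If there are no blocks, the claim follows by applying Remark \ref{rem:classical} $N$ times. Otherwise we may assume that the first block has maximal height. Let $(\ell,\sigma,k)$ be its type. All our constructions are additive functors in the remaining blocks, so they preserve the types of these blocks.

We use the following argument three times. Suppose that $\eta\colon G\to E$ is a map to a resolved module, and that its kernel and cokernel can be given types of smaller rank. The presentation of $E$ and the generators of $G$ give a presentation of the cokernel, so the cokernel is resolved by induction. Lemma \ref{lem:three} resolves the image and then gives a presentation of the kernel. The kernel is resolved by induction, and Lemma \ref{lem:three} resolves $G$. This takes a bounded number of steps.

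\emph{Case $\sigma=3$.} The module $Y$ of Proposition \ref{prop:cut} has smaller rank. Resolve $Y$, and hence $C(Y)$. By Proposition \ref{prop:cut}(c), the argument above applies.

\emph{Case $\sigma=2$.} The generators of $G$ have at most $N$ columns in the first block. By Remark \ref{rem:factor}, $\cf^{[N+1]}$ kills $G$. So the block also has type $(\ell,1,N+1)$, and induction applies.

\emph{Case $\sigma=1$.} The target and the cokernel of the map in \eqref{eq:c} have a single block, which is of type $(\ell,0,1)$. Resolve them by induction for $a=0,\dots,N$. Lemma \ref{lem:three} then bounds the generators of $\cf_0,\dots,\cf_N$. Now resolve the module $Y$ of Proposition \ref{prop:mark} and finish as in the first case.

\emph{Case $\sigma=0$.} By Lemma \ref{lem:negl} and \eqref{eq:drop}, a negligible module can be given smaller rank as soon as the size of a presentation is known. If $Z$ is empty, then $G$ itself is negligible. Otherwise, resolve the modules $Y$ and $Q$ of Proposition \ref{prop:complex} by induction, and consider the complex $L^\bullet$. We descend from $q=\dim Z$, where all elements are cocycles. Suppose that $q>0$ and that the cocycles of degree $q$ are resolved. Then we have a presentation of $E^q(G)$. This module is negligible by Proposition \ref{prop:sheaf}, so it is resolved by induction. Lemma \ref{lem:three} resolves the coboundaries of degree $q$ and then the cocycles of degree $q-1$. (Free modules have elementary order, by a direct count.) The coboundaries of degree $0$ have the free resolution $L^{<0}$. So we obtain a resolution of $E^0(G)$, and Proposition \ref{prop:complex}(a) bounds its order. Finally apply the argument above to $\eta\colon G\to E^0(G)$. Since $\dim Z$ is elementary in $N$, this proves the claim.

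Choose $\kappa\ge1$ such that $F_\kappa$ bounds, at all arguments greater than $\kappa$, the finitely many elementary functions that occur. If $\gamma<\beta$, then $\kappa+2\cdot\gamma+2\le\alpha$. By \eqref{eq:mono}, each step is therefore bounded by $F_\alpha$. The number of steps is at most $n=F_\kappa(N)\le F_{\alpha+1}(N)$. Thus the final bound is at most
\[
F_\alpha^n(n)=F_{\alpha+1}(n)\le F_{\alpha+1}^2(N)\le F_{\alpha+2}(N).\qedhere
\]
\end{proof}

\section{Consequences for Invariant Filtrations}\label{sec:cons}

We can now prove the effective form of the rationality theorem. It covers $\Sym(\infty)$-invariant filtrations, since these are $\Inc$-invariant.

\begin{thm}\label{thm:upper}
There is an integer $N_0$, depending only on $c$, such that for $N\ge N_0$ every $\Inc^i$-invariant filtration $\Ic$ of graded ideals of size at most $N$, over any field, satisfies
\[
\ord(\Ic)\le F_{\omega^{c+3}}(N).
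\]
\end{thm}

\begin{proof}
The ideal $I_N$ has an elementary number of homogeneous generators of degree at most $N$. Use $y_0$ to homogenize each of them to degree $N$ in each of the $N$ columns. Regard the first $i$ columns as belonging to $R=S^{\otimes i}$, and let $G$ be the quotient of $R\otimes P$ by the resulting elements. Its size is elementary in $N$. For the level $\ell=(1,c+2)$ we have $\df_\ell=0$ and $o(\ell)=\omega^{c+1}$. So $G$ has type $(\ell,2,1)$ and rank $\omega^{c+2}+\omega2+1$. For large $N$, Theorem \ref{thm:modules} yields
\[
\ord G\le\rho=F_{\omega^{c+2}+\omega2+5}(N).
\]

Let $n\ge N$ and $e\le a-N$. Setting $y_0=1$ identifies the part of $G(a^{n-i})$ of $R$-degree $(a,\dots,a)$ and weight $e$ with $[K[X_n]/I_n]_e$. Hence the sequence $(H_{K[X_n]/I_n}(t))_{n\ge N}$ is the $t$-adic limit, as $a\to\infty$, of sequences that are annihilated by monic polynomials of degree $\rho$. So all minors of size $\rho+1$ of its Hankel matrix vanish, and the first $\rho+1$ columns of this matrix are dependent over $\Q(t)$. It follows that $\ord(\Ic)\le\rho+N$, and \eqref{eq:mono} completes the proof.
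\end{proof}

The next result shows that a bound of this shape is necessary, even for a single factor of the denominator. It is proved in the appendix.

\begin{thm}\label{thm:lower}
Let $k\ge0$ and $c\ge2k+7$, and let $K$ be any field. For all large $N$, there is an $\Inc$-invariant filtration of size at most $N$, generated by monomials and homogeneous binomials, such that the reduced denominator of its Hilbert series is divisible by
\[
\bigl[1-s(1+t+\dots+t^{M-1})\bigr]^{F_{\omega^k}(N)}
\]
for some $M\ge1$. Its stability index is bounded in terms of $k$ alone.
\end{thm}

\begin{cor}
For each $c$, the function $\Omega_c$ is bounded by a multiply recursive function. Conversely, each multiply recursive function is eventually bounded by some $\Omega_c$. For $c\ge9$ there is no primitive recursive bound for $\Omega_c$.
\end{cor}

\begin{rem}
The examples in Theorem \ref{thm:lower} use the order of the columns. We do not claim that Theorem \ref{thm:upper} is close to optimal for the smaller class of $\Sym(\infty)$-invariant filtrations.
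\end{rem}

The Krull dimension is not affected by this complexity.

\begin{thm}\label{thm:dim}
Let $\Ic$ be an $\Inc$-invariant filtration of proper graded ideals with stability index $r$, and assume that $I_r$ is generated in degrees at most $d$. Put $\nu=\sum_{l=1}^{r-1}\binom{cl+d}{d}$. Then there are integers $A,B$ with $0\le A\le c$ and $0\le B\le c\nu$ such that
\[
\dim K[X_n]/I_n=An+B\quad\text{for all }n>c\nu.
\]
\end{thm}

\begin{proof}
Let $L$ be an algebraically closed field of infinite transcendence degree over $K$. Let $V_n\subset(L^c)^n$ consist of the tuples all of whose subsequences of length $r$ are zeros of $I_r$. Let $\delta(n)$ be the largest transcendence degree over $K$ of a point of $V_n$. Then $\delta$ is subadditive, and $\delta(n)=\dim K[X_n]/I_n$ for $n\ge r$. Note that $\nu\ge r-1$.

Choose $a=(a_1,\dots,a_n)\in V_n$ attaining $\delta(n)$, and let $\tau_p$ be the transcendence degree of $a_p$ over $K(a_1,\dots,a_{p-1})$. For $l\in[r]$, let $U_{p,l}$ be the $L$-span of the polynomials
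\[
f(a_{p_1},\dots,a_{p_l},x_{\bullet,l+1},\dots,x_{\bullet,r}),\qquad p_1<\dots<p_l\le p,
\]
where $f$ runs through the generators of $I_r$. The space $U_p=\bigoplus_lU_{p,l}$ contains $U_{p-1}$ and is determined by $U_{p-1}$ and $a_p$. Since $U_{p,r}=0$, we have $\dim U_p\le\nu$. So $U_p=U_{p-1}$ for all but at most $\nu$ indices $p$.

Take such an index. Let $a_p'$ be a conjugate of $a_p$ over $K(a_1,\dots,a_{p-1})$ that has transcendence degree $\tau_p$ over $K(a)$. Inserting $a_p'$ before $a_p$ does not enlarge $U_{p-1}$, so it gives a point of $V_{n+1}$. Deleting $a_p$ gives a point of $V_{n-1}$. With $\Delta(n)=\delta(n+1)-\delta(n)$, we obtain
\[
\Delta(n-1)\le\tau_p\le\Delta(n)\le c .
\]
Hence $\Delta(n)$ is non-negative and weakly increasing for $n>\nu$. Let $A$ be its eventual value. Subadditivity gives $\delta(n)\ge An$ for all $n$. For $n>\nu$ it follows that
\[
An\le\delta(n)=\sum_p\tau_p\le n\Delta(n)+c\nu .
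\]
If $n>c\nu$, this forces $\Delta(n)=A$, and it gives $0\le\delta(n)-An\le c\nu$.
\end{proof}

\appendix
\section{}

We prove Theorem \ref{thm:lower} by building reversible rewriting systems that execute very long loops.

A \emph{net} has finite sets of states, letters, auxiliary variables, and rules. One letter is the blank $\square$. A \emph{cell} is a letter times a monomial in the auxiliary variables. A \emph{configuration} consists of a state and a cell at each position in $\Q$, almost all equal to $\square$. A rule has the form
\[
(q;u_1,\dots,u_r)\lr(q';u'_1,\dots,u'_r)
\]
with states $q,q'$ and cells $u_l,u_l'$. Suppose that the state is $q$ and that the cells at some positions $p_1<\dots<p_r$ are $u_lz_l$, with monomials $z_l$. Then the rule may replace the state by $q'$ and these cells by $u'_lz_l$. Rules apply in both directions. An entry in front of a bar, as in $(q;u\mid u_1,\dots,u_r)$, may stand anywhere; this abbreviates $r+1$ rules. When nets are combined, their states and their non-blank letters are first made disjoint.

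Consider a net with four distinguished states $\sti,\stb,\ste,\sto$, its \emph{ports}. They stand for entering a loop, beginning its body, ending its body, and leaving it. A \emph{run} starts in state $\sti$ with all cells equal to $\square$. Each of its finitely many steps applies a rule or is a \emph{jump} $\sti\lr\sto$ or $\stb\lr\ste$, which changes only the state. The \emph{trace} of a run is its sequence of directed jumps. For $n\ge1$, let $\Lc_n$ be the net with the rules
\[
(\sti;\square)\lr(\stb;Z_1),\qquad(\ste;Z_m)\lr(\stb;Z_{m+1})\ \ (m<n),\qquad(\ste;Z_n)\lr(\sto;\square).
\]
A \emph{loop of length $n$} is a net with the same traces as $\Lc_n$ such that, in every run, no blank carries an auxiliary variable and all cells are blank in the states $\sti$ and $\sto$.

An \emph{amplifier} $\Nc$ has four further ports $\sti',\stb',\ste',\sto'$. The net $\Nc*\Lc$ is obtained by identifying them with the unprimed ports of $\Lc$. We say that $\Nc$ \emph{computes} $f$ if $\Nc*\Lc$ is a loop of length $f(n)$ whenever $\Lc$ is a loop of length $n$. Clearly $*$ corresponds to composition of functions.

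\begin{rem}\label{rem:subst}
Suppose that the states of $\Nc$ form two classes that are not connected by any rule or jump, one containing $\sti,\sti',\sto'$ and the other $\stb',\ste'$. Then it suffices to check the definition for $\Lc=\Lc_n$. Indeed, in a run of $\Nc*\Lc$ the steps of $\Lc$ form a run of $\Lc$, whose jumps are the excursions into $\Nc$ that change the port. This run can be exchanged for a run with the same trace of any other loop of length $n$, placed at unused positions.

For example, the amplifier $\Nc_0$ with the rules $\sti\lr\sti'$, $\sto\lr\sto'$, and
\[
(\stb';\square)\lr(\stb;A),\qquad(\ste;A)\lr(\stb;B),\qquad(\ste;B)\lr(\ste';\square)
\]
computes $F_0(n)=2n$.
\end{rem}

A \emph{frame} $\Fc$ is a net with eight ports, a further state $p^\circ$ for each port $p$, and two distinguished letters $\la$ and $\ra$. For an amplifier $\Nc$, the net $\Fc\circ\Nc$ has the ports of $\Fc$ and two new letters $[$ and $]$. Its rules are those of $\Fc$, the rules $(p^\circ;\la,\ra)\lr(p_{\Nc};[,])$ for the ports $p_\Nc$ of $\Nc$, and the rules of $\Nc$ with both sides enclosed in the entries $[$ and $]$. So $\Nc$ works only between the brackets. We say that $\Fc$ \emph{realizes} an operator $\Phi$ if $\Fc\circ\Nc$ computes $\Phi(f)$ whenever $\Nc$ computes $f$.

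\begin{lem}\label{lem:double}
There is a frame without auxiliary variables that realizes $\Phi_0(f)=f\circ f$.
\end{lem}

\begin{proof}
Take a letter $\#$, and for $p=\sti,\sto$ a state $\tilde p$ and the rule $(p;\square,\square,\square)\lr(\tilde p;\#,\#,\#)$. Put $\tilde\stb=\stb$ and $\tilde\ste=\ste$. For each unprimed port $p$, take a state $p''$ and the rules
\begin{align*}
(\tilde p;\#,\#,\#)&\lr(p^\circ;\la,\ra,\#), & (p'';\#,\#,\#)&\lr((p')^\circ;\la,\ra,\#),\\
(p'';\#,\#,\#)&\lr(p^\circ;\#,\la,\ra), & (p';\#,\#,\#)&\lr((p')^\circ;\#,\la,\ra).
\end{align*}
The three delimiters define two intervals, and each holds one copy of $\Nc$. By induction on its length, a run of $(\Fc\circ\Nc)*\Lc$ gives a run of $\Nc*\Nc*\Lc$. The point is that the delimiters are removed only at $\sti$ and $\sto$, when no other non-blank cells exist. Conversely, in a run of $\Nc*\Nc*\Lc$ the cells of the two copies can be moved into two disjoint intervals.
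\end{proof}

\begin{lem}\label{lem:omega}
If a frame $\Fc$ realizes $\Phi$, then a frame with two more auxiliary variables realizes the operator $\Phi^\omega$ given by $\Phi^\omega(f)(n)=\Phi^n(f)(n)$.
\end{lem}

\begin{proof}
Let $\Nc$ compute $f$. With $n$ copies of $\Fc$, the net
\[
\bigl(\Fc\circ(\cdots\circ(\Fc\circ\Nc)\cdots)\bigr)*\Lc_n
\]
is a loop of length $\Phi^n(f)(n)$. We first write its rules in a uniform way and then remove their dependence on $n$.

Number the copies from the outside, counting $\Nc$ as copy $n+1$. For $m\le n$, give the index $m$ to the non-blank letters of copy $m$ and to its brackets. Brackets are created and removed only on passing between copies. So, while the state belongs to copy $m$, there is exactly one pair of brackets of each index less than $m$, these pairs are nested, and there are no others. Hence a rule needs to mention only the innermost pair. Enclose the first copy in brackets of index $0$, and record the number of the current copy in a cell $H_m$ instead of in the state.

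The result is a loop of the same length, of the form $\Fc_n\circ\Nc$. The states of $\Fc_n$ are those of $\Fc$, a state $q_0$, and states $\bar p,\hat p,\hat p^\circ$ for the eight ports $p$. Its ports are $\hat\sti,\hat\stb,\hat\ste,\hat\sto$, and $\Nc$ is attached at the states $\hat p^\circ$ using letters $\la,\ra$ without index. For $1\le m\le n$ it has the \emph{generic} rules
\begin{gather*}
(\bar p;H_{m-1})\lr(p;H_m),\\
(q;H_m\mid{[_{m-1}},u_m,{]_{m-1}})\lr(q';H_m\mid{[_{m-1}},u'_m,{]_{m-1}}),\\
(\hat\stb';Z_m)\lr(q_0;Z_{m-1}),\qquad(\hat\ste';Z_m)\lr(q_0;Z_m).
\end{gather*}
In the second line, $(q;u)\lr(q';u')$ runs through the rules of $\Fc$ and the rules $(p^\circ;\la,\ra)\lr(\bar p;[,])$, and $u_m$ is the list $u$ with index $m$ on its non-blank letters. In addition there are the \emph{special} rules
\begin{gather*}
(\hat p;\square\mid\square,\square)\lr(\bar p;H_0\mid{[_0},{]_0})\quad(p=\sti,\sto),\\
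(\hat p;\square)\lr(\bar p;H_0)\quad(p\ne\sti,\sto),\\
(\bar p;H_n\mid{[_n},{]_n})\lr(\hat p^\circ;\square\mid\la,\ra),\\
(\hat\sti';\square)\lr(q_0;Z_0),\qquad(\hat\sto';\square)\lr(q_0;Z_n).
\end{gather*}
The rules involving $q_0$ take the place of $\Lc_n$. The list of these rule schemes does not depend on $n$.

Now take new auxiliary variables $x,y$, and encode a letter $A_m$ by the cell $Ax^my^{n-m}$. The frame $\Fc^\omega$ has the states of $\Fc_n$ and four new ports $\sti',\stb',\ste',\sto'$. For each side $\sigma=(q;u_1,\dots,u_r)$ of each scheme, take new letters $A_\sigma,B_1,\dots,B_r$. Let $\sigma'$ be the opposite side, and let $u_l^*$ be $u_l$ without its index. The rules of $\Fc^\omega$ are
\begin{align}
(q;\square\mid u_1^*\epsilon_1,\dots,u_r^*\epsilon_r)&\lr(\sti';A_\sigma\mid B_1\epsilon_1',\dots,B_r\epsilon_r'),\label{eq:g1}\\
(\stb';A_\sigma\mid B_1z_1,\dots,B_rz_r)&\lr(\ste';A_\sigma z\mid B_1,\dots,B_r),\label{eq:g2}\\
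(\sto';A_\sigma x)&\lr(\sto';A_{\sigma'}x),\label{eq:g3}
\end{align}
where the letters $B_l$ are the same for $\sigma$ and $\sigma'$. Here $(\epsilon_l,\epsilon_l')=(y,x)$ if $u_l$ has index $m-1$, and $\epsilon_l=\epsilon_l'=1$ otherwise. If $u_l$ has no index, then $z_l=1$. For a generic scheme there are two rules \eqref{eq:g2}, with $z=x$ and $z=y$, and $z_l=z$ for all indexed entries. For a special scheme we take $z=x$, and $z_l=y$ or $z_l=x$ according as the index is $0$ or $n$.

Attach $\Lc_n$ to the new ports. Start from the code of a configuration that occurs in a run of $\Fc_n\circ\Nc$, and apply \eqref{eq:g1}. From then on, the degree of the monomial at $A_\sigma$ is the number of completed passes through the loop. For a generic scheme, precisely this monomial has been removed from each indexed cell $B_l$. For a special scheme, the corresponding power of $y$ or $x$ has been removed.

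In state $\sti'$ the degree is $0$, so undoing \eqref{eq:g1} restores the configuration. In state $\sto'$ the degree is $n$, so the cells $B_l$ are free of $x$ and $y$. For a generic scheme with monomial $x^my^{n-m}$, this means that the selected cells had the indices prescribed by $\sigma$ for this value of $m$, and \eqref{eq:g3} applies exactly if $m\ge1$. For a special scheme it means that they had the prescribed indices $0$ and $n$. In either case a rule of $\Fc_n$ is applicable. Using \eqref{eq:g3} leads to the configuration that arises in the same way, for $\sigma'$, from the result of this rule.

Hence each passage from one code to the next either changes nothing or applies one rule of $\Fc_n\circ\Nc$, and every rule can be applied in this way. So $(\Fc^\omega\circ\Nc)*\Lc_n$ is a loop of length $\Phi^n(f)(n)$. Remark \ref{rem:subst} applies, with $\{\stb',\ste'\}$ as the second class.
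\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $\Phi_{k+1}=\Phi_k^\omega$. If $\alpha$ is a multiple of $\omega^k$ and $f\ge F_\alpha$, then $\Phi_{k+1}(f)\ge F_{\alpha+\omega^k}$. For $k=0$ this holds because $f^{2^n}(n)\ge F_\alpha^n(n)$. For $k>0$, induction gives $\Phi_k^n(f)(n)\ge F_{\alpha+\omega^{k-1}n}(n)$. Applying Lemmas \ref{lem:double} and \ref{lem:omega} to $\Nc_0$, we get an amplifier $\Nc$ with $2k+2$ auxiliary variables that computes a function at least as large as $F_{\omega^k}$.

Let $r\ge2$ bound the number of entries of its rules. Fix $l$ with $2^l>2(r+1)$, and put $n_0=\lceil N/2^l\rceil$. With $l$ copies of $\Nc_0$, the net
\[
\Lc=\Nc*\Nc_0*\dots*\Nc_0*\Lc_{n_0}
\]
is a loop of some length $T\ge F_{\omega^k}(N)$. Add a letter $U$ and the rule $(\stb;\square)\lr(\ste;U)$. The numbers of letters and states are at most $M=n_0+O(1)$. Start from the blank configuration in state $\sti$ and use rules only. By the definition of a loop, state $\sto$ can be reached, and in this state exactly $T$ cells equal $U$. In state $\sti$ all cells are blank.

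We use one row of variables for each auxiliary variable, and five more rows $u,v,p,q,h$. The variables of any further rows are put into the ideals. Represent the letters by distinct monomials of degree $M$ in $u,v$, with $\square=u^M$. Represent the states by distinct monomials of degree $M$ in $p_1,q_1$. Let $I_n$ be generated by the images, under all strictly increasing maps of their columns into $[n]$, of the following polynomials:
\begin{itemize}
\item $p_1-p_2$, $q_1-q_2$, and $h_1-h_2$, which let us drop the indices of $p,q,h$;
\item for each rule, the difference of its two sides, homogenized by $h_1$;
\item $\sto$, and the products of $\sti$ with $p_1$, $q_1$, $v_1$, $u_1^{M+1}$, and with each auxiliary variable of the first column.
\end{itemize}
Let $I'_n=I_n+\la\sti\ra$. Both filtrations have stability index at most $r$ and generators of degree at most $(r+1)n_0+O(1)$. So they have size at most $N$ if $N$ is large.

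The module $I_n'/I_n$ is spanned by the monomials $\sti\,h^e\prod_ju_j^{a_j}$ with all $a_j\le M$. In the equivalence class of such a monomial modulo the binomials, the columns with $a_j<M$ never change. On the other columns, say $m$ of them, the binomials act as the rules of the net, as far as the supply of $h$ permits. Hence the class contains no other multiple of $\sti$. It follows that a basis of $I'_n/I_n$ consists of those of these monomials whose class contains no multiple of $\sto$.

This condition depends only on $(m,e)$. Let $E\subset\N_0^2$ be the set of pairs for which $\sto$ is reached. It is non-empty and upward closed, and $m\ge T$ for all $(m,e)\in E$. With $\phi=1+t+\dots+t^{M-1}$ we obtain
\[
H_{\Ic}(s,t)-H_{\Ic'}(s,t)=-\frac{t^M}{1-t}+\sum_{(m,e)\notin E}t^{M+e}\frac{(st^M)^m}{(1-s\phi)^{m+1}},
\]
where the first term removes the contribution of $n=0$. Finitely many values of $e$ do not occur in $E$. Each contributes $t^{M+e}/(1-s\phi-st^M)$, which has no pole at $s=1/\phi$. For every other $e$, the sum runs over $m<m(e)$, where $m(e)\ge T$ is weakly decreasing in $e$. The terms with the largest denominator have the same sign and do not cancel. So the difference has a pole of order $\max_em(e)\ge T$ at $s=1/\phi$. Therefore $(1-s\phi)^T$ divides the reduced denominator of $H_{\Ic}$ or of $H_{\Ic'}$.
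\end{proof}

\end{document}
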